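# Computing the pressure of lattice models in subpolynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite-range interaction on $\mathbb Z^d$, $d\ge2$, satisfy exponential strong spatial mixing, with arbitrary hard constraints. We show that $n$ bits of its pressure can be computed deterministically in time $\exp(O(n^{1-1/d}))$. For error $\varepsilon$ this is $(1/\varepsilon)^{o(1)}$. In particular, $n$ digits of the hard-square entropy can be computed in time $e^{O(\sqrt n)}$. The bound extends along every path on which the pressure is analytic, and it holds for the Ising ferromagnet in all dimensions away from the critical point. We also obtain almost-linear-time deterministic approximate counting on subsets of $\mathbb Z^d$. Under exponential-time hypotheses, the exponent $1-1/d$ is optimal.

## 1. Introduction

### Setting

Fix $d\ge 2$, a finite alphabet $A$, and $Q=\{0,\dots,\rho\}^d$. Distances are $\ell^\infty$. We write $B_r(v)$ for the ball of radius $r$, $B_r=B_r(0)$, and $\Lambda_N=[1,N]^d$.

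An *interaction* is a weight function $W:A^Q\to[0,\infty)$. Put $W_v(x)=W(x|_{v+Q})$, and assume that the shift of finite type
$$X=\{x\in A^{\mathbb Z^d}:W_v(x)>0\text{ for all }v\}$$
is nonempty. A *pattern* is a configuration on a finite set. It is *admissible* if it extends to a point of $X$. The *pressure* is
$$P(W)=\lim_{N\to\infty}N^{-d}\log\sum_{s\text{ admissible on }\Lambda_N}\ \prod_{v+Q\subset\Lambda_N}W_v(s).$$
When $W$ takes only the values $0$ and $1$, this is the topological entropy of $X$.

For finite $V$, let $\partial V=(V+B_\rho)\setminus V$. For an admissible $\tau$ on $\partial V$, put
$$w_V(\sigma\tau)=\prod_{(u+Q)\cap V\ne\emptyset}W_u(\sigma\tau),\qquad Z_V^\tau=\sum_{\sigma\in A^V}w_V(\sigma\tau).$$
A *Gibbs measure* is a probability measure $\mu$ on $X$ whose conditional law on each finite $V$, given the outside, is $w_V/Z_V^\tau$. We write $\mu_v^s$ for the law of $x_v$ given a pattern $s$ whose domain omits $v$.

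**Definition.** $W$ has *exponential strong spatial mixing* (SSM) if it has a shift-invariant Gibbs measure $\mu$ with support $X$, and there are $C,\alpha>0$ such that
$$\|\mu_v^s-\mu_v^t\|_{TV}\le Ce^{-\alpha r}$$
whenever the admissible patterns $s,t$ have the same restriction to $B_r(v)$.

The hypotheses of Marcus and Pavlov [MP, Proposition 4.1] imply this condition, by averaging over configurations on the boundary of $B_r(v)$. For strictly positive $W$, so does Dobrushin's uniqueness condition [Ge, Chapter 8].

All algorithms are deterministic. Real parameters are given by oracles that return approximations within $2^{-m}$ at cost $\mathrm{poly}(m)$. To *compute $n$ bits* of a number is to approximate it within $\varepsilon=2^{-n}$.

### Previous work

In general $P(W)$ is not computable [HM]. Time $e^{O(n)}=\mathrm{poly}(1/\varepsilon)$ was obtained by Gamarnik and Katz for monomer–dimer and low-activity hard-core models [GK], and by Pavlov for hard squares [Pa]. Marcus and Pavlov [MP] obtained $\exp(O(n^{d-1}))$ under SSM and a filling condition on $X$, which Briceño weakened [Br]. The bound $e^{O(n)}$ also holds for several planar models with coexisting phases [ABMP].

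Deterministic counting algorithms [We, Bar, PR, HPR, CFGZZ] approximate $Z_V^\tau$ in time $\mathrm{poly}(|V|/\varepsilon)$ for wide classes of models, which gives $e^{O(n)}$ in every dimension. Recent randomized algorithms are subquadratic in $|V|$ for certain models [AFFGW, CCLZ].

All these bounds contain at least a fixed power of $1/\varepsilon$. To my knowledge, subpolynomial bounds were known only for exactly solved models and in one dimension (see [FFS] for quantum chains).

Numerical work suggests that more is possible. Baxter computed 43 decimals of the hard-square constant with corner transfer matrices [Bax]. A conjectured law for the eigenvalues of these matrices predicts a cost of $e^{O(\sqrt n)}$ [Ch, CR]. On the combinatorial side, Zbarsky [Zb] counts self-avoiding walks of length $k$ in time $\exp(O(\sqrt{k\log k}))$ for $d=2$ and $\exp(O(k^{1-1/d}\log k))$ for $d\ge3$.

### Results

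Call a quantity *fast* if $n$ bits of it can be computed in time $\exp(O(n^{1-1/d}))$.

**Theorem 1.** Let $W$ have SSM.

- (a) The probabilities $\mu_v^s(a)$ are fast, uniformly over admissible patterns $s$ given by query access.
- (b) The pressure $P(W)$ and the entropy $h(\mu)$ are fast.
- (c) For every finite $V$, admissible $\tau$ and $\varepsilon\le1/2$, the partition function $Z_V^\tau$ can be computed with relative error $\varepsilon$ in time
$$|V|\exp\big(O(\log^{1-1/d}(|V|/\varepsilon))\big).$$

The algorithms and bounds are uniform over interactions that have the same $A$, $\rho$, zero set, $C$ and $\alpha$, and whose nonzero values lie in a fixed interval $[1/K,K]$. In (c) we use a random-access machine, and coordinates have $O(\log|V|)$ bits.

The next two theorems go beyond SSM.

**Theorem 2.** If $t\mapsto P(W_t)$ is real-analytic on a compact interval and uniformly fast on some nontrivial subinterval, then it is uniformly fast on the whole interval.

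Let $U=\{0,1\}^d$. Call $v$ a *defect* of a configuration $\xi$ if $\xi$ is not constant on $v+U$.

**Theorem 3.** Let $0\in A$, and let $H:A^U\to\{0,1,2,\dots,\infty\}$ vanish on the all-zero pattern. Put $\mathcal H(\xi)=\sum_vH(\xi|_{v+U})$. Suppose that, for some $c>0$, every finitely supported $\xi$ has at most $c\,\mathcal H(\xi)$ defects. Define
$$Z_N(z)=\sum_{\xi=0\text{ off }\Lambda_N}z^{\mathcal H(\xi)},\qquad z^\infty=0 .$$
Then $N^{-d}\log Z_N(z)$ converges coefficientwise to a series $\sum p_jz^j$, and $p_1,\dots,p_k$ can be computed exactly in time $\exp(O(k^{1-1/d}))$. If no $Z_N$ vanishes in $|z|<z_0$, then $\lim N^{-d}\log Z_N(z)$ is uniformly fast on $[0,z_0/2]$.

**Corollary 4.** The pressure is fast for:

1. the hard-square shift;
2. the monomer–dimer model on $\mathbb Z^d$ at every finite activity;
3. every strictly positive interaction on $\mathbb Z^2$ with exponential weak spatial mixing;
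4. the ferromagnetic Potts model on $\mathbb Z^d$ for $\beta<\beta_c$ and for large $\beta$, and on $\mathbb Z^2$ for all $\beta\neq\beta_c$;
5. the Ising ferromagnet on $\mathbb Z^d$ at every $(\beta,h)\ne(\beta_c,0)$;
6. the hard-core model on $\mathbb Z^d$ at large activity.

For the lower bounds we use the exponential time hypothesis (ETH) and the following analogue at exponential scale.

> **(E)** For every $\delta>0$, some language is accepted in nondeterministic time $T=2^{(d-1)\ell}$, where $\ell$ is the input length, but is not decidable in deterministic time $O(2^{T^{1-\delta}})$.

**Theorem 5.** Let $d\ge2$.

- (a) Assume ETH. There is a strictly positive rational $W$ with SSM for which $n$ bits of $\log Z_V^\tau$ cannot be computed in time $\mathrm{poly}(|V|)\exp(o(n^{1-1/d}))$, and $n$ bits of $\mu_v^s(a)$ cannot be computed in time $\exp(o(n^{1-1/d}))$.
- (b) Assume (E). For every $0<\theta<1-1/d$ there is a strictly positive $W$ with SSM for which $n$ bits of $P(W)$ cannot be computed in time $\exp(O(n^\theta))$, even with an oracle for $W$.

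The constants in our algorithms are very large. We attain the running time predicted for Baxter's method, but we do not analyse that method. Theorem 5(b) says nothing about any particular model, such as hard squares.

### Method

There are two main steps. Section 2 sums exactly over all configurations with at most $k$ defects in time $\exp(O(k^{1-1/d}))$. Section 4 rewrites any SSM model exactly as an arbitrarily weak finite-range perturbation of independent variables. Barvinok's truncation [Bar] then shows that $k=O(n)$ suffices.

Cutting along sparsely occupied hyperplanes goes back to Baker [Bak] and is the basis of [Zb]. Shifted dyadic dissections are due to Arora [Ar], and a sparsity-sensitive count of boundary states appears in [KNW]. We use a canonical shift, so that each configuration is counted once and no logarithm is lost. The idea that strong mixing yields a convergent expansion after coarse-graining is due to Olivieri and Picco [OP]. Our construction is different and allows arbitrary hard constraints.

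## 2. Summing over sparse configurations

**Lemma 6.** Fix a finite set $\Sigma$. Let $\mathbb T=(\mathbb Z/N\mathbb Z)^d$ with $N=2^J$. For each $v\in\mathbb T$, let $f_v$ be a given function from $\Sigma^U$ to a commutative ring. For $k\ge2$, the sum
$$\sum_{\xi\in\Sigma^{\mathbb T}\text{ with at most }k\text{ defects}}\ \prod_{v\in\mathbb T}f_v(\xi|_{v+U})$$
can be computed with $\exp(O(k^{1-1/d}+\log k\log N))$ operations.

*Proof.* **A canonical shift.** Let $a\in\{0,\dots,N-1\}^d$, $1\le i\le d$ and $0\le j\le J$. Let $m_{ij}$ be the number of defects $v$ of $\xi$ with $v_i\equiv a_i\pmod{2^j}$. For $j\ge1$, let $a_{ij}$ be the $j$-th least significant binary digit of $a_i$.

For each $\xi$, exactly one $a$ satisfies
$$2m_{ij}+a_{ij}\le m_{i,j-1}\qquad(1\le i\le d,\ 1\le j\le J).\tag{1}$$
Indeed, a class modulo $2^{j-1}$ splits into two classes modulo $2^j$. Condition (1) selects the one with fewer defects, and selects digit $0$ in a tie. If $\xi$ has at most $k$ defects, this $a$ satisfies
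$$m_{ij}\le k2^{-j}\quad\text{for all }i,j.\tag{2}$$
It suffices to compute, for each $a$, the sum over those $\xi$ that select $a$.

**Cells.** Fix $a$ and cut the torus open into the cube $a+[0,N]^d$. The *cells of side* $r=2^j$ are its subcubes $a+ru+[0,r]^d$ with $u\in\mathbb Z^d$. A cell of side $r>1$ is the union of $2^d$ children, which overlap only in their boundaries.

The *boundary graph* of a cell consists of the sites and lattice edges contained in its faces. It has $O(r^{d-1})$ vertices, and it is connected because $d\ge2$. Call a labelling of it *light* if at most
$$M_r=d^22^dk/r$$
of its edges join unequal labels.

Suppose that $\xi$ has at most $k$ defects and selects $a$. If an edge $\{u,u+e_l\}$ in a face perpendicular to $e_i$ joins unequal labels, then $u$ is a defect counted by $m_{ij}$. A site of $\mathbb T$ has at most $2^d$ copies in the cell, and each copy is the lower end of at most $d$ edges. So by (2), $\xi$ is light on the boundary of every cell.

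**Counting light labellings.** Fix a rooted spanning tree of the boundary graph, with $E=O(r^{d-1})$ edges. A labelling is determined by the root label, the tree edges across which the label changes, and the new labels. So for every $t\in(0,1]$, the number of light labellings is at most
$$|\Sigma|\sum_{m\le M_r}\binom Em|\Sigma|^m\le|\Sigma|\,t^{-M_r}e^{|\Sigma|tE}.$$
If $r^d\le k$, take $t=1$. The logarithm of the bound is then $O(k^{1-1/d})$. Otherwise write $r=\lambda k^{1/d}$ with $\lambda>1$, and take $t=\lambda^{-d}$. The logarithm is then
$$O\Big(1+k^{1-1/d}\,\frac{1+\log\lambda}{\lambda}\Big)=O(k^{1-1/d}).$$
Thus every cell has at most $S=\exp(O(k^{1-1/d}))$ light boundary labellings, and the tree encoding lets us list them.

**Dynamic programming.** Consider a cell, a light labelling of its boundary, and a vector $(m_{ij})\in\{0,\dots,k\}^{d(J+1)}$. For each such triple we store a sum over labellings of the cell. It ranges over the labellings that have the given boundary, have the given defect counts, and are light on the boundaries of all subcells. The summand is $\prod f_v$. Both the product and the defect counts use only those $v$ with $v+U$ inside the cell.

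Cells of side $1$ are handled directly. For a larger cell, run through all tuples of entries of its children. Keep a tuple if its labels agree on overlaps, the induced boundary labelling is light, and the added counts are at most $k$. Add the product of its entries to the corresponding entry of the parent.

For the top cell, add the entries whose labels agree on opposite faces and whose counts satisfy (1). This counts exactly once each $\xi$ that has at most $k$ defects and selects $a$, and it counts nothing else.

There are $N^d$ shifts and $O(N^d)$ cells per shift. Each cell requires at most $(S(k+1)^{d(J+1)})^{2^d}$ tuples. ∎

Every intermediate value is a sum of at most $|\Sigma|^{(N+1)^d}$ products of at most $N^d$ input values. In our applications $N=O(k)$, and the inputs are truncated polynomials with dyadic coefficients of polynomial length. Each operation then takes polynomial time.

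## 3. Hard constraints under strong spatial mixing

In Sections 3–5, $W$ has SSM and its nonzero values lie in $[1/K,K]$. Since $\mu$ has support $X$, a pattern is admissible exactly when it has positive probability.

**Lemma 7.** There is $b>0$ such that every probability $\mu_v^s(a)$ is either $0$ or at least $b$.

*Proof.* Choose $r$ with $|\partial B_r|Ce^{-\alpha r}\le1/2$, and put $Y=\partial B_r(v)\setminus\operatorname{dom}s$. Suppose $\mu_v^s(a)>0$, and choose $a'$ with $\mu_v^s(a')\ge1/|A|$.

Reveal the sites of $Y$ one at a time under $\mu(\cdot\mid s,x_v=a)$ and $\mu(\cdot\mid s,x_v=a')$, coupling each step optimally. Until a disagreement occurs, the two conditions differ only at $v$, which is at distance greater than $r$ from the next site. Hence the two laws on $A^Y$ are within $1/2$ in total variation.

Let $\mathcal E\subset A^Y$ be the support of the first law. The second law gives it mass at least $1/2$, so $\mu(\mathcal E\mid s)\ge1/(2|A|)$.

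For $\eta\in\mathcal E$, the probability $\mu_v^{s\eta}(a)$ is positive. It is a marginal of the finite-volume Gibbs distribution on $B_r(v)\setminus\operatorname{dom}s$, so it is at least $b_0=(|A|K^{2|Q|})^{-|B_r|}$. Take $b=b_0/(2|A|)$. ∎

Choose $r_0\ge\max(\rho,1)$ with $Ce^{-\alpha r_0}<b$, and put $\delta_r=Ce^{-\alpha r}/b$. Suppose that $r\ge r_0$ and that admissible $s,t$ have the same restriction to $B_r(v)$. By Lemma 7 and SSM, the laws $\mu_v^s$ and $\mu_v^t$ have the same support, and on it
$$|\log\mu_v^s(a)-\log\mu_v^t(a)|\le\delta_r.\tag{3}$$

In particular, the symbols that may be added to an admissible pattern at $v$ depend only on its restriction to $B_{r_0}(v)$. This has two consequences.

- Admissible patterns can be extended greedily, using a fixed finite table.
- Two admissible patterns at distance greater than $r_0$ are jointly admissible. To see this, add the sites of one to the other, one at a time.

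The same argument gives Briceño's topological strong spatial mixing, which [Br] derived from SSM when the rate is high.

## 4. Reduction to independent variables

**Proposition 8.** There are a finite probability space $(\Omega,\pi)$ and an integer $D$ with the following property. For every finite $V$ and admissible $\tau$ on $\partial V$,
$$Z_V^\tau=e^{F_*}\,\mathbb E\prod_{v\in V}(1+g_v(\omega)),\tag{4}$$
where $(\omega_v)_{v\in V}$ are independent with law $\pi$, and:

1. $g_v$ depends only on the variables $\omega_u$ with $u\in B_{4D}(v)$;
2. $|g_v|\le1/(20\Delta)$, where $\Delta=|B_{8D}|$;
3. $e^{F_*}$ is a product of $O(|V|)$ positive factors.

These factors, and the values of $\pi$ and $g_v$, come from a fixed finite list of rational functions of $W$ with denominators bounded away from zero. Each can be identified by inspecting $V$ and $\tau$ in a ball of bounded radius.

*Proof.* Let $R\ge r_0$, to be chosen at the end.

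**Approximate conditional laws.** A *context* is an admissible pattern $c$ on a subset of $B_R\setminus\{0\}$. For each context, fix an admissible extension $\hat c$ to $\operatorname{dom}c\cup\partial B_R$, and put $\kappa_c=\mu_0^{\hat c}$. This is a marginal of a Gibbs distribution in bounded volume, so its values are explicit rational functions of $W$.

If an admissible $s$ restricts on $B_R(v)$ to the translate of $c$, then (3) shows that $\mu_v^s$ and $\kappa_c$ have the same support, and on it
$$|\log\mu_v^s(a)-\log\kappa_c(a)|\le\delta_R.\tag{5}$$
Let $\Omega=\prod_c\operatorname{supp}\kappa_c$ and $\pi=\bigotimes_c\kappa_c$. An element of $\Omega$, called a *seed*, chooses an allowed symbol for every context.

**A sampler of bounded depth.** Colour each site by its class modulo $(R+1)\mathbb Z^d$, and number the colours. Order $V$ by colour, breaking ties lexicographically.

Given seeds $\omega\in\Omega^V$, construct $\sigma=\varphi(\omega)$ in this order by setting $\sigma_v=\omega_v(c_v)$. Here $c_v=c_v(\sigma)$ is the context formed in $B_R(v)$ by $\tau$ and the earlier sites. By the equality of supports, the pattern remains admissible at every step, and every $\sigma$ with $w_V(\sigma\tau)>0$ can occur. The law of $\varphi(\omega)$ is
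$$\nu(\sigma)=\prod_{v\in V}\kappa_{c_v(\sigma)}(\sigma_v).$$

Distinct sites within distance $R$ have different colours. So colours strictly decrease along any chain of dependencies, and $\varphi(\omega)_v$ depends only on the seeds in $B_D(v)$, where
$$D=R(R+1)^d.$$
On the support of $\nu$, put $F(\sigma)=\log w_V(\sigma\tau)-\log\nu(\sigma)$. Then $Z_V^\tau=\mathbb E\,e^{F(\varphi(\omega))}$.

**Telescoping in the seeds.** Fix a seed $\omega^*\in\Omega$. Let $F_*$ be the value of $F\circ\varphi$ when all seeds equal $\omega^*$.

Let $\sigma^v$ be the output when we use $\omega$ at the sites up to and including $v$, and $\omega^*$ at all later sites. Define $\sigma^{v-}$ in the same way, but with $\omega^*$ also at $v$. Put $\psi_v=F(\sigma^v)-F(\sigma^{v-})$. Then
$$F(\varphi(\omega))=F_*+\sum_{v\in V}\psi_v,$$
so (4) holds with $g_v=e^{\psi_v}-1$.

The configurations $\sigma^v$ and $\sigma^{v-}$ agree outside $B_D(v)$. The function $F$ is a sum of terms $\log W_u$ and $-\log\kappa_{c_u}(\sigma_u)$, each determined by the pattern in $B_R(u)$. So only terms with $u\in B_{D+R}(v)$ contribute to $\psi_v$. They depend only on seeds in $B_{2D+2R}(v)\subset B_{4D}(v)$.

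As a function of these seeds, $g_v$ is determined by the colour of $v$ and the restrictions of $V$ and $\tau$ to $B_{5D}(v)$. This proves every assertion except the bound on $g_v$.

**Smallness.** The chain rule gives
$$w_V(\sigma\tau)/Z_V^\tau=\prod_{u\in V}\mu_u^{\tau\sigma_{<u}}(\sigma_u),\tag{6}$$
where $\sigma_{<u}$ is the restriction of $\sigma$ to the sites before $u$. Therefore
$$F(\sigma)=\log Z_V^\tau+\sum_{u\in V}\epsilon_u(\sigma),\qquad \epsilon_u(\sigma)=\log\frac{\mu_u^{\tau\sigma_{<u}}(\sigma_u)}{\kappa_{c_u(\sigma)}(\sigma_u)}.$$
By (5), $|\epsilon_u|\le\delta_R$.

Suppose that $u$ is at distance $D+j$ from $v$, with $j>R$. Then $\sigma^v$ and $\sigma^{v-}$ agree on $B_{j-1}(u)$. The denominators in $\epsilon_u(\sigma^v)$ and $\epsilon_u(\sigma^{v-})$ are therefore equal, and by (3) the logarithms of the numerators differ by at most $\delta_{j-1}$. Hence
$$|\psi_v|\le2|B_{D+R}|\,\delta_R+\sum_{j>R}|B_{D+j}|\,\delta_{j-1}\le \mathrm{poly}(R)\,e^{-\alpha R}.$$
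Since $\Delta$ is also polynomial in $R$, a sufficiently large $R$ gives $|g_v|\le1/(20\Delta)$. This choice is independent of $V$ and $\tau$. ∎

The construction also gives a **periodic point**. Run the sampler on all of $\mathbb Z^d$, one colour at a time, with every seed equal to $\omega^*$. The output $x^*$ is invariant under $(R+1)\mathbb Z^d$. Every finite set lies in a finite set closed under dependencies, and on that set the output is admissible by the same induction. So $x^*\in X$.

## 5. Proof of Theorem 1

We use a standard polymer estimate.

**Lemma 9.** Let $(\zeta_v)$ be complex random variables indexed by a finite graph whose closed neighbourhoods have size at most $\Delta$. Suppose that $|\zeta_v|\le1/(10\Delta)$, and that families indexed by disjoint, nonadjacent sets are independent. Put $G_Y=\mathbb E\prod_{v\in Y}(1+\zeta_v)$. Then $G_Y\neq0$, and $|G_Y/G_{Y\setminus v}-1|\le1/(2\Delta)$ for $v\in Y$.

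*Proof.* Use induction on $|Y|$. Expand the product, and group the terms containing $\zeta_v$ by the connected component $\gamma$ of $v$. With $\bar\gamma$ denoting the closed neighbourhood of $\gamma$,
$$G_Y-G_{Y\setminus v}=\sum_{\gamma\ni v}\mathbb E\Big[\prod_{u\in\gamma}\zeta_u\Big]G_{Y\setminus\bar\gamma}.$$
By induction, $|G_{Y\setminus\bar\gamma}/G_{Y\setminus v}|\le(1-\frac1{2\Delta})^{-\Delta|\gamma|}\le2^{|\gamma|}$. At most $(e\Delta)^{m-1}$ connected sets of size $m$ contain $v$. Thus
$$\Big|\frac{G_Y}{G_{Y\setminus v}}-1\Big|\le\sum_{m\ge1}\frac{(e\Delta)^{m-1}}{(5\Delta)^m}=\frac1{(5-e)\Delta}<\frac1{2\Delta}.\qquad∎$$

**Proposition 10.** If $V$ lies in a cube of side $O(n)$, then $n$ bits of $\log Z_V^\tau$ can be computed in time $\exp(O(n^{1-1/d}))$.

*Proof.* Put $G(z)=\mathbb E\prod_{v\in V}(1+zg_v)$. By (4), $\log Z_V^\tau=F_*+\log G(1)$, and $F_*$ can be computed in polynomial time.

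**Truncation.** Apply Lemma 9 to the graph joining sites within distance $8D$. It shows that $G$ has no zeros in $|z|\le2$. Since $G(0)=1$ and $\deg G\le|V|$, factoring $G$ gives
$$\log G(z)=\sum_{j\ge1}L_jz^j,\qquad|L_j|\le|V|2^{-j}.$$
So it suffices to know $L_1,\dots,L_k$ for some $k=O(n)$. These are obtained from $G\bmod z^{k+1}$ by polynomially many arithmetic operations.

**A sparse sum.** Expand $G(z)=\sum_{Y\subset V}z^{|Y|}\mathbb E\prod_{v\in Y}g_v$. The term for $Y$ involves only the seeds in $V\cap(Y+B_{4D})$. Encode $Y$ and these seeds by a labelling. Each site is either blank or carries a seed, and the sites of $Y$ are also marked.

The labelling must satisfy one local rule: a site is nonblank exactly when it belongs to $V$ and lies within distance $4D$ of a mark. Give a site $v$ the weight

- $1$ if it is blank;
- $\pi(\omega_v)$ if it carries a seed and is unmarked;
- $z\,\pi(\omega_v)g_v(\omega)$ if it is marked.

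Replace this weight by $0$ if the rule fails at $v$, or if $v$ is marked and a seed needed by $g_v$ is missing. The total weight of all labellings is $G(z)$.

Group the sites into blocks of side $8D+1$. Each weight then depends on a $2\times\dots\times2$ array of blocks. Embed the blocks in a torus whose side is a power of $2$ of size $O(n)$, padding with sites that are forced to be blank. A labelling with nonzero weight modulo $z^{k+1}$ has at most $k$ marks, hence $O(k)$ nonblank blocks and $O(k)$ defects. So Lemma 6 computes $G\bmod z^{k+1}$ with $\exp(O(n^{1-1/d}))$ operations.

**Precision.** This procedure expresses $L_1+\dots+L_k$ as a polynomial in the finitely many values of $\pi$ and the $g_v$, all of modulus at most $1$. Its degree is $\mathrm{poly}(n)$, and the absolute values of its coefficients sum to at most $2^{\mathrm{poly}(n)}$. We may therefore round those values to $\mathrm{poly}(n)$ binary digits and then compute exactly. ∎

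*Proof of Theorem 1(a).* The finite table of Section 3 tells us whether $\mu_v^s(a)=0$. Suppose it is positive. Choose $r=O(n)$, $r\ge r_0$, with $\delta_r\le2^{-n-2}$. Restrict $s$ to $B_r(v)$, and extend this restriction greedily to $\partial B_r(v)$. Call the result $t$, and put $V=B_r(v)\setminus\operatorname{dom}s$. Then
$$\mu_v^t(a)=\frac{Z_{V\setminus v}^{ta}}{Z_V^t}\prod_{(u+Q)\cap V=\{v\}}W_u(ta).$$
Proposition 10 and (3) give $n$ bits of $\log\mu_v^s(a)$, and hence of $\mu_v^s(a)$, in the stated time. ∎

*Proof of Theorem 1(c).* Extend $\tau$ greedily to an admissible $\sigma\tau$. Use (6), and compute the logarithm of each of its $|V|$ factors as in (a), to $\log_2(|V|/\varepsilon)+O(1)$ bits. ∎

*Proof of Theorem 1(b).* We use the pressure representation of [GK, MP] at the periodic point $x^*$, and include its short derivation.

By Section 3, every admissible pattern on $[r_0+1,N-r_0]^d$ can be glued to the restriction of $x^*$ to $\partial\Lambda_N$. Conversely, every pattern contributing to $Z_{\Lambda_N}^{x^*}$ is admissible. Hence $N^{-d}\log Z_{\Lambda_N}^{x^*}\to P(W)$.

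Identity (6) holds for any ordering. Apply it to $x^*$ on $\Lambda_N$ in lexicographic order. Let $s(v,r)$ be the restriction of $x^*$ to the sites of $B_r(v)$ that precede $v$. If $B_r(v)\subset\Lambda_N$, then by (3) the logarithm of the factor at $v$ is within $\delta_r$ of $\log\mu_v^{s(v,r)}(x_v^*)$. The other $O(rN^{d-1})$ factors lie in $[b,1]$. Letting $N\to\infty$ gives
$$\Big|P(W)-\frac1{(R+1)^d}\sum_{v\in[0,R]^d}\Big(\log W_v(x^*)-\log\mu_v^{s(v,r)}(x_v^*)\Big)\Big|\le\delta_r.$$
With $r=O(n)$, a bounded number of calls to (a) computes $P(W)$.

The gluing property also implies Ruelle's D-condition, so $\mu$ is an equilibrium state [Ru, Theorem 4.2]. Thus $h(\mu)=P(W)-\int\log W_0\,d\mu$. The integral is computed from (a) and the chain rule.

All constants and finite tables used above can be chosen to depend only on $A,\rho,K,C,\alpha$ and the zero set of $W$. This proves the uniformity statement. ∎

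## 6. Beyond strong spatial mixing

Analytic continuation is known to preserve polynomial-time computability [Mü]. We need a version that loses only a constant factor in the number of bits.

**Lemma 11.** Let $f$ be holomorphic near the disc $|z-t_0|\le10\eta$, with $|f|\le M$ on it. Suppose that $f$ is known within $\varepsilon$ at the nodes $t_0+j\eta/m$, $0\le j\le m$, or at their reflections in $t_0$. The polynomial $\tilde f$ of degree at most $m$ through these data satisfies
$$|f(z)-\tilde f(z)|\le M4^{-m}+(4e)^m\varepsilon\qquad\text{for }|z-t_0|\le\eta.$$

*Proof.* For exact data, Hermite's remainder formula on the circle of radius $10\eta$ bounds the error by $\frac{10}9M(2/9)^{m+1}\le M4^{-m}$. On the small disc, the absolute values of the Lagrange basis polynomials sum to at most
$$\sum_{j=0}^m\frac{(2m)^m}{j!\,(m-j)!}=\frac{(4m)^m}{m!}\le(4e)^m.\qquad∎$$

*Proof of Theorem 2.* Put $f(t)=P(W_t)$. Since $f$ is Lipschitz, it suffices to treat rational arguments with $O(n)$ bits. Let $f$ be fast on $[t_1,t_2]$, with rational endpoints. Choose a rational $0<\eta\le t_2-t_1$ such that $f$ is holomorphic near the closed complex $10\eta$-neighbourhood of the whole interval.

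By Lemma 11 with $t_0=t_2$, we obtain $n$ bits of $f$ anywhere in $[t_2,t_2+\eta]$ from $O(n)$ values in $[t_2-\eta,t_2]$, each known to $O(n)$ bits. The same holds at $t_1$. A fixed number of such steps covers the interval. ∎

This proof works with any exponent $\theta>0$ in place of $1-1/d$. It also works for an analytic function on a rectangle, by continuing in one variable at a time.

*Proof of Theorem 3.* Split the support of $\xi$ into $\ell^\infty$-connected components. No set $v+U$ meets two components, so their energies add. Thus $Z_N$ is the partition function of a gas of labelled components, with weights $z^{\mathcal H}$, which may not overlap or touch.

A component has a defect in each coordinate hyperplane that it meets: take a site of the component in that hyperplane whose coordinate in some other direction is maximal. So its energy is positive, and each side of its bounding box has at most $c\,\mathcal H$ sites.

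By the cluster expansion, used only as an identity of formal power series, the coefficient $[z^j]\log Z_N$ is a sum of translation-invariant contributions. These are indexed by multisets of components with connected union and total energy $j$. Such a multiset has a bounding box with sides $l_1,\dots,l_d\le cj$. For $N\ge cj$, it has exactly $\prod_i(N-l_i+1)$ translates in $\Lambda_N$.

Hence, for $j\le k$ and $N\ge ck$, the coefficient $[z^j]\log Z_N$ is a polynomial in $N$ of degree at most $d$. Its coefficient of $N^d$ is $p_j$. We recover it from $d+1$ values of $N$, all $O(k)$. Only configurations with at most $ck$ defects contribute to $Z_N\bmod z^{k+1}$, so Lemma 6 gives the stated running time.

Finally, $\deg Z_N=O(N^d)$. If there are no zeros in $|z|<z_0$, then $N^{-d}|[z^j]\log Z_N|=O(z_0^{-j})$ uniformly in $N$. By dominated convergence, the limit equals $\sum p_jz^j$ in this disc. On $[0,z_0/2]$, the first $O(n)$ terms give $n$ bits. ∎

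*Proof of Corollary 4.* **Items 1–3** follow from Theorem 1. The hard-core model on $\mathbb Z^2$ has SSM at activities below $27/16$ [We], and hard squares have activity $1$. The monomer–dimer model has SSM at every finite activity [BGKNT]. For strictly positive planar interactions, exponential weak mixing implies strong mixing on unions of large squares [MOS], which is SSM after grouping sites into those squares.

**Item 6, and item 4 at large $\beta$,** follow from Theorem 3. For the Potts model, let $H$ count the disagreeing edges in a unit cube, and put $z=e^{-\beta/2^{d-1}}$. For the hard-core model at activity $\lambda$, charge each unit cube $2^{d-1}$ minus its number of particles, and put $z=\lambda^{-1/2^d}$. Only the two checkerboard patterns have charge zero. After grouping sites into blocks of side $2$, both checkerboards are constant configurations, and every defect is near a charged cube. In both models the limit in Theorem 3 is the pressure up to an elementary normalization. The zero-free discs are a classical result of Pirogov–Sinai theory; see [HPR].

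**The rest of items 4 and 5** follows from Theorem 2. Dobrushin's condition gives uniform SSM on an interval of small $\beta$, and the Potts pressure is analytic for $\beta<\beta_c$ [Ott]. For $d=2$, duality then covers $\beta>\beta_c$. For $d\ge3$, the zero-field Ising pressure is analytic for $\beta>\beta_c$ [Ott], so we continue from large $\beta$. For $h\ne0$, fix $\beta$. Dobrushin's condition holds for large $|h|$, and the pressure is analytic in $h\neq0$ by the Lee–Yang theorem. ∎

## 7. Lower bounds

We use the following routing theorem [ACG]. Every permutation of the grid $[1,m]^{d-1}$ can be realized in $O(m)$ rounds, each consisting of disjoint swaps of neighbours. The rounds can be found in polynomial time.

### Proof of Theorem 5(a)

By the sparsification lemma [IPZ], ETH implies that satisfiability of 3-CNF formulas with $M$ clauses cannot be decided in time $2^{o(M)}$.

**A constraint problem on a box.** Put $m=\lceil(3M)^{1/(d-1)}\rceil$. Place one bit for each variable occurrence along a Hamiltonian path of $[1,m]^{d-1}$. Make the occurrences of each variable consecutive, and require their bits to be equal. Using the last coordinate as time, route the bits so that those of each clause become consecutive. Impose the clauses in the last layer.

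This gives an equisatisfiable problem on a box $\Lambda$ with $|\Lambda|=O(M^{d/(d-1)})$. There is one bit per site, and each constraint involves a site and its neighbours.

Now store on each edge the bits of its two endpoints. The problem becomes a family of constraints $C_v$, $v\in\Lambda$, where $C_v$ involves only the edges at $v$. It includes the requirement that these edges agree about the bit of $v$.

**A fixed interaction.** Let $\mathcal D=\{0,1\}^2\times\{\pm1\}$, and call any map $\mathcal D^{2d}\to\{-1,0,1\}$ a *program*. A symbol is a pair consisting of a program and a datum in $\mathcal D$. The weight at $u$ is
$$1+\lambda\cdot(\text{the program at }u\text{, applied to the data at its }2d\text{ neighbours}).$$
For a small fixed rational $\lambda>0$, this interaction is positive and satisfies Dobrushin's condition.

Let $V$ be the set of midpoints of the edges of the dilated box $2\Lambda$. Choose $\tau$ so that the site $2v$ has the program $\mathbf 1[C_v]\prod_{e\ni v}s_e$. Here $e$ runs over the edges of $\Lambda$ at $v$, and $s_e$ is the sign in the datum of $e$. Give every other boundary site the zero program.

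The program at a site of $V$ occurs only in its own factor, which therefore averages to $1$. With uniformly random data,
$$|A|^{-|V|}Z_V^\tau=\mathbb E\prod_{v\in\Lambda}\Big(1+\lambda\mathbf 1[C_v]\prod_{e\ni v}s_e\Big)=1+\lambda^{|\Lambda|}\Pr[\text{all }C_v\text{ hold}].$$
For the second equality, expand the product. Every nonempty proper subset of $\Lambda$ has a boundary edge, whose sign makes the corresponding term vanish.

The last probability is either $0$ or at least $4^{-d|\Lambda|}$. So $n=O(|\Lambda|)$ bits of $\log Z_V^\tau$ decide satisfiability. Since $n^{1-1/d}=O(M)$, the first claim follows. The second follows from the first and (6). ∎

### Proof of Theorem 5(b)

Choose $\delta>0$ with $\theta d/(d-1)<1-\delta$, and let $\mathcal L$ be the language given by (E).

**Step 1: encoding by tilings.** A *tile* is a unit cube with coloured faces. One colour is called blank. An *island* is a finite nonempty arrangement of tiles that is connected through nonblank faces and in which every nonblank face is matched by a neighbour.

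We claim that there is a finite tile set $\mathcal T$ with the following properties. Every island is a box whose blank faces are exactly its outer faces. For a binary word $w$ of length $\ell$, an island with $k(w)$ tiles exists if and only if $w\in\mathcal L$. Here $k(w)\le T^{d/(d-1)}\mathrm{poly}(\ell)$ is computable in polynomial time.

A run of the multitape machine for $\mathcal L$ is a list of $T$ records of $O(\ell)$ bits. Each record contains the time, the head positions and the transition used. Correctness and acceptance can be checked by tests on the first, last and consecutive records in finitely many orders:

- In time order, we check the states and head movements.
- For each tape, we order by head position and then by time. We check that each symbol read is the last one written there, or the initial symbol on a first visit.

Place the records along a snake path in $\Gamma=[1,2^\ell]^{d-1}$. Let $\bar w$ be the integer with binary expansion $1w$, and use the box $\Gamma\times[1,c_1\bar w]$ for a large integer constant $c_1$. Between layers, guess disjoint swaps. At prescribed layers, check that the records are in the required order and perform the tests. By the routing theorem, this succeeds for some guesses exactly when $w\in\mathcal L$.

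Let each cell also carry $w$ and its own coordinates. Then all these rules are expressed by one polynomial-time predicate on the $2d$ words written on the faces of a cell. The words have length $O(\ell)$, and the predicate requires a word to be empty exactly on the outer faces of the box.

To pass to a finite tile set, use the standard macro-tile construction (compare [DRS]). Replace each cell by a cube of side $r(\ell)$, for a sufficiently large increasing polynomial $r$.

- Each tile records whether it is first, interior or last in each direction. These markings force boxes and align neighbouring boxes. Diagonal signals force the boxes to be cubes.
- The $2d$ words are written on parallel tracks along one edge. An adjacent two-dimensional face holds the space-time diagram of a Turing machine. The machine checks the predicate and halts after exactly $r(\ell)$ rows, which fixes the side.
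- Each word is copied to its own face by signals that run straight or reflect at diagonals of two-dimensional faces. A face is entirely blank if its word is empty, and nowhere blank otherwise.

The islands are then exactly the boxes described above, and $k(w)=c_1\bar w\,T\,r(\ell)^d$. This is strictly increasing in $\bar w$, which proves the claim.

Call a tile a *root* if its $d$ lower faces are blank. Every island has exactly one root. Let $a_k$ be the number of islands with $k$ tiles, up to translation. Then $a_k\le K_1^k$ for some $K_1$, so $S(z)=\sum_ka_kz^k$ is holomorphic near $0$.

**Step 2: a two-parameter family.** Identify the colours with distinct characters of a group $\mathbb G=\{\pm1\}^{m_0}$, with blank as the trivial character. Put a variable $x_e\in\mathbb G$ on each lattice edge, stored at its lower endpoint. Define
$$W_v^{y,z}(x)=1+z\sum_{t\in\mathcal T}y^{\mathbf 1[t\text{ is a root}]}\prod_{e\ni v}\chi_{t,e}(x_e),$$
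where $\chi_{t,e}$ is the colour of $t$ on the face crossed by $e$.

For small $z_0>0$ and $(y,z)\in[0,1]\times[0,z_0]$, this interaction is positive and satisfies Dobrushin's condition. Put $p(y,z)=P(W^{y,z})-d\log|\mathbb G|$. By Lemma 9 and Vitali's theorem, $p$ is holomorphic near this rectangle if $z_0$ is small enough.

By orthogonality of characters, $\Xi_\Lambda=\mathbb E\prod_{v\in\Lambda}W_v^{y,z}$ is the partition function of disjoint islands $I\subset\Lambda$ with weights $yz^{|I|}$. Also $p=\lim N^{-d}\log\Xi_{\Lambda_N}$, and
$$\partial_y\log\Xi_\Lambda=\sum_{I\subset\Lambda}z^{|I|}\,\frac{\Xi_{\Lambda\setminus I}}{\Xi_\Lambda}.$$
The ratio is the probability that no island of this gas meets $I$. Each island $I'$ is present with probability at most $yz^{|I'|}$, so the ratio lies between $1-O(y|I|)$ and $1$. Integrating in $y$ and taking the limit gives
$$p(y,z)=yS(z)+O(y^2).\tag{7}$$

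Suppose that $n$ bits of $p$ can be computed in time $\exp(O(n^\theta))$, uniformly on the rectangle. Taking $y=2^{-n}$ in (7) gives the same bound for $S$ on $[0,z_0]$.

Apply Lemma 11 to $S$, with $t_0=0$ and a small fixed $\eta$. By Cauchy's estimate, the $k$-th coefficient of the interpolating polynomial differs from $a_k$ by at most
$$\eta^{-k}\big(M4^{-m}+(4e)^m\varepsilon\big).$$
This is below $1/2$ for suitable $m=O(k)$ and $\log(1/\varepsilon)=O(k)$. So the integer $a_k$ can be computed in time $\exp(O(k^\theta))$. Taking $k=k(w)$ decides $\mathcal L$ in time $O(2^{T^{1-\delta}})$, a contradiction. Hence there is no such uniform algorithm.

**Step 3: a single interaction.** Suppose that each individual number $p(y,z)$ can be computed in time $\exp(O(n^\theta))$ by some machine with access to the binary digits of $y$ and $z$. There are countably many machines with clocks of this form.

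Let $\mathcal B$ be the Baire space of parameter pairs with neither coordinate dyadic. For each machine, the set of pairs on which it is correct for all $n$ is closed in $\mathcal B$. This is because $p$ is continuous and each run reads finitely many digits. By Baire's theorem, one machine is correct on all points of $\mathcal B$ in some subrectangle.

Feed this machine the first $O(n)$ digits of each parameter, followed by $0101\ldots$. Since $p$ is Lipschitz, this computes $p$ uniformly on a smaller rectangle. The proof of Theorem 2 extends the bound to the whole rectangle, contradicting Step 2. So some $W^{y,z}$ has the required property. ∎
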